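\documentclass[journal,10pt,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A Short Proof of Two Upper Bounds on the Minimum Distance of Array Low-Density Parity-Check Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the minimum distance $d(q,m)$ of the array low-density parity-check (LDPC) code with odd prime circulant size $q$ and column weight $m \leq q$. Rosnes, Ambroze, and Tomlinson (\emph{IEEE Trans.\ Inf.\ Theory}, Sep.\ 2014) showed that $d(q,6) \leq 20$ for $q>11$ and that $d(q,7) \leq 24$ for $q>7$. Their proofs rest on two matrices, of sizes $6 \times 20$ and $7 \times 24$, obtained from a computer search, and on a numerical check for small $q$. We derive both bounds from a single formula for $24$ linear polynomials. The parity checks hold because exchanging two indices pairs off the values of these polynomials, and the bound $20$ appears when four of the polynomials cancel. The proof is self-contained, covers every admissible $q$, and needs no computer.
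\end{abstract}

\section{Introduction}

The subject of this paper is the family of array low-density parity-check (LDPC) codes of Fan \cite{fan00}. For an odd prime $q$ and an integer $m \leq q$, we write $\mathcal{C}(q,m)$ for the array LDPC code of length $q^2$ and column weight $m$, and $d(q,m)$ for its minimum distance.

Upper bounds on $d(q,m)$ that do not grow with $q$ go back to Mittelholzer \cite{mit02}, who obtained $d(q,6) \leq 32$, among other results. Yang and Helleseth \cite{yan03} determined $d(q,3)$ and gave a lower bound on $d(q,4)$. Sugiyama and Kaji \cite{sug08} then constructed low-weight codewords for $m=4$ and $m=5$, and Rosnes, Ambroze, and Tomlinson \cite{ros14} did so for $m=6$ and $m=7$. Together, these works give
\begin{displaymath}
d(q,m) \leq \begin{cases}
6, & \text{if $m=3$ \cite{yan03}}\\
10, & \text{if $m=4$ \cite{sug08}}\\
12, & \text{if $m=5$ \cite{sug08}}\\
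20, & \text{if $m=6$ and $q>11$ \cite{ros14}}\\
24, & \text{if $m=7$ and $q>7$ \cite{ros14}.}
\end{cases}
\end{displaymath}

To our knowledge, the only earlier proofs of the last two bounds are those in \cite{ros14}. There, a \emph{template support matrix} for each $m$ is inferred from codewords found by computer. The $120$ and $168$ entries of the two matrices are inspected to confirm the parity checks. Repeated columns are then excluded by an estimate for large $q$ and numerically for the remaining primes.

Here, we replace both matrices by one formula and the inspection by one symmetry. We arrived at the formula by recentering the templates of \cite{ros14}, and both of them are special cases of it, up to a code automorphism. Thus, the bounds and the first examples belong to \cite{ros14}, while the formula and the proof are the contribution of this work. The symmetry can be read as the vanishing of a determinant with two equal rows. That way of producing codewords of quasi-cyclic codes is due to MacKay and Davey \cite{mac01} and was extended by Smarandache and Vontobel \cite{sma12}. They use minors of the parity-check matrix, whereas we use a different matrix of size only $3 \times 3$. Our index set, the off-diagonal of a $3 \times 3$ array, also describes the weight-$6$ codewords for $m=3$ (see the proof of \cite[Lemma~7]{zhu26}). No result from these papers is needed in the proofs below.

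Section~\ref{sec:prelim} fixes the notation and describes columns by linear polynomials. Section~\ref{sec:general} contains the construction. It is applied to $m=6$ in Section~\ref{sec:m6} and to $m=7$ in Section~\ref{sec:m7}, and Section~\ref{sec:conclu} closes with two questions.

\section{Preliminaries} \label{sec:prelim}

The binary code $\mathcal{C}(q,m)$ has the parity-check matrix
\begin{displaymath}
\mathbf{H}(q,m) = \left( \mathbf{P}^{ry} \right)_{0 \leq r < m,\; 0 \leq y < q}
\end{displaymath}
where $\mathbf{P}$ is the $q \times q$ matrix of the cyclic shift $x \mapsto x+1$ modulo $q$. Column $x$ of block column $y$ has a single one in block row $r$, at position $x+ry$ modulo $q$. Following \cite{yan03}, we record this column as
\begin{equation} \label{eq:form}
(x,\,x+y,\,\dots,\,x+(m-1)y)^T \pmod q.
\end{equation}
A set of columns is the support of a codeword exactly when, in each of the $m$ positions of (\ref{eq:form}), every residue occurs an even number of times. For instance, the $2q$ columns with $y \in \{0,1\}$ have this property, so
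\begin{equation} \label{eq:trivial}
d(q,m) \leq 2q.
\end{equation}
Since $q$ is a prime with $q \geq m$, this disposes of $q=7$ and leaves only $q \geq 11$ to be considered for $m=6$ and $m=7$.

Let $m \geq 2$, and fix integers $t_0,\dots,t_{m-1}$ in arithmetic progression with difference $1$ or $2$. An integer polynomial $p(t)$ of degree at most one gives the column
\begin{displaymath}
(p(t_0),\dots,p(t_{m-1}))^T \pmod q
\end{displaymath}
which has the form (\ref{eq:form}). Because $q$ is odd, two polynomials give the same column if and only if their coefficients agree modulo $q$. The coefficient of $t$ will be called the \emph{slope}.

A list of such polynomials, with repetitions allowed, is \emph{even at} an integer $t$ if every integer occurs an even number of times among their values at $t$. Suppose that a list of $w$ polynomials is even at $t_0,\dots,t_{m-1}$. Then the corresponding $w$ columns of $\mathbf{H}(q,m)$ sum to zero, and those that occur an odd number of times form the support of a codeword. Consequently, \emph{$d(q,m) \leq w$ as soon as some polynomial in the list is congruent modulo $q$ to no other member of the list.}

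\section{Deriving Upper Bounds on $d(q,m)$} \label{sec:general}

Let $A=\{a,b,c\}$ be a set of three positive integers. For $k \in A$, put
\begin{displaymath}
f_k(t) = kt - \frac{abc}{k} \quad \text{and} \quad g_k(t) = kt + \frac{abc}{k}.
\end{displaymath}
For integers $u$ and $v$, let $\mathcal{L}_A(u,v)$ be the list of the $24$ polynomials
\begin{equation} \label{eq:list}
\pm u f_i \pm v g_j, \qquad i,j \in A, \quad i \neq j
\end{equation}
where the two signs are independent. The four polynomials belonging to an ordered pair $(i,j)$ form the \emph{block} $(i,j)$.

\begin{lemma} \label{lem:even}
The list $\mathcal{L}_A(u,v)$ is even at $\pm a$, $\pm b$, and $\pm c$. If $u=v$, it is also even at $0$.
\end{lemma}

\begin{IEEEproof}
The four values of block $(i,j)$ at $t$ depend only on the unordered pair of numbers $|u f_i(t)|$ and $|v g_j(t)|$. By symmetry in $a$, $b$, and $c$, it is enough to treat $t=\pm c$ and $t=0$.

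If $t^2=c^2$, then $(at \mp bc)^2 = (bt \mp ac)^2$, that is,
\begin{displaymath}
|f_a(t)|=|f_b(t)| \quad \text{and} \quad |g_a(t)|=|g_b(t)|.
\end{displaymath}
Exchanging the indices $a$ and $b$ therefore leaves the values of each block unchanged. This exchange splits the six blocks into three pairs,
\begin{displaymath}
(a,b) \leftrightarrow (b,a), \quad (a,c) \leftrightarrow (b,c), \quad (c,a) \leftrightarrow (c,b)
\end{displaymath}
so the list is even at $t$.

If $t=0$, then $|f_k(t)|=|g_k(t)|$ for all $k \in A$. Hence, for $u=v$, the blocks $(i,j)$ and $(j,i)$ take the same values.
\end{IEEEproof}

\begin{example}
Let $A=\{1,2,3\}$, $u=v=1$, and $t=3$. Then $(f_1,f_2,f_3)=(-3,3,7)$ and $(g_1,g_2,g_3)=(9,9,11)$. Blocks $(1,2)$ and $(2,1)$ both give $\pm 3 \pm 9$, blocks $(1,3)$ and $(2,3)$ both give $\pm 3 \pm 11$, and blocks $(3,1)$ and $(3,2)$ both give $\pm 7 \pm 9$.
\end{example}

To see the link with \cite{mac01,sma12}, write $[n]=z^n+z^{-n}$ in $\mathbb{F}_2[z,z^{-1}]$. The sum of $z^{p(t)}$ over all $p$ in (\ref{eq:list}) is
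\begin{displaymath}
\det \begin{pmatrix}
1 & [u f_a(t)] & [v g_a(t)] \\
1 & [u f_b(t)] & [v g_b(t)] \\
1 & [u f_c(t)] & [v g_c(t)]
\end{pmatrix}.
\end{displaymath}
Two rows coincide at each of $\pm a$, $\pm b$, and $\pm c$, and two columns coincide at $0$ when $u=v$.

\section{Upper Bound on $d(q,6)$} \label{sec:m6}

For $m=6$, the point $t=0$ is not needed, so the ratio $u:v$ is free. We choose it to make four polynomials cancel.

\begin{theorem} \label{th:1}
For every prime $q \geq 7$, we have $d(q,6) \leq 20$.
\end{theorem}

\begin{IEEEproof}
By (\ref{eq:trivial}), we may assume that $q \geq 11$. Take $(t_0,\dots,t_5)=(-5,-3,-1,1,3,5)$ and $A=\{1,3,5\}$. By Lemma~\ref{lem:even}, the list $\mathcal{L}_A(2,1)$ is even at all six points. Since
\begin{align*}
2f_1+g_3 &= 2(t-15)+(3t+5) = 5t-25\\
2f_3-g_1 &= 2(3t-5)-(t+15) = 5t-25
\end{align*}
it contains two copies of $5t-25$ and two copies of its negative. Deleting these four leaves $20$ polynomials, and the shorter list is still even at all six points.

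The slopes $\pm 2i \pm j$ are odd and lie between $-13$ and $13$. The slope $3$ occurs only for $-2f_1+g_5$, because $2i+j \geq 5$ and $|2i-j|=3$ forces $(i,j)=(1,5)$ when $i \neq j$. Every other slope differs from $3$ by a nonzero even number of absolute value at most $16<2q$, which is not a multiple of $q$. Thus, $-2f_1+g_5$ is congruent modulo $q$ to no other member of the list, and $d(q,6) \leq 20$.
\end{IEEEproof}

The cancellation is not an accident of the numbers $1$, $3$, and $5$. In general, $f_a-f_b=(a-b)(t+c)$ and $g_a+g_b=(a+b)(t+c)$, so $uf_a-vg_b=uf_b+vg_a$ whenever $u(a-b)=v(a+b)$. The proof uses $(a,b)=(3,1)$.

The weight-$20$ template in \cite{ros14} is another member of the same family. Replacing each entry $e$ in its row $r$, $0 \leq r \leq 5$, by $8e-22r+20$ gives the columns of $\mathcal{L}_{\{1,3,5\}}(1,4)$, with the two copies of each of $\pm(17t+17)$ removed.

\section{Upper Bound on $d(q,7)$} \label{sec:m7}

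For $m=7$, we instead take $u=v$ in order to gain the point $t=0$.

\begin{theorem} \label{th:2}
For every prime $q \geq 7$, we have $d(q,7) \leq 24$.
\end{theorem}

\begin{IEEEproof}
Again, we may assume that $q \geq 11$. Take $(t_0,\dots,t_6)=(-3,-2,\dots,3)$ and $A=\{1,2,3\}$. By Lemma~\ref{lem:even}, the list $\mathcal{L}_A(1,1)$ is even at all seven points.

The slopes $\pm i \pm j$ lie between $-5$ and $5$, so different slopes remain different modulo $q$. The only members with slope $5$ are
\begin{displaymath}
f_2+g_3=5t-1 \quad \text{and} \quad f_3+g_2=5t+1
\end{displaymath}
and these are not congruent modulo $q$. Thus, $5t+1$ is congruent to no other member of the list, and $d(q,7) \leq 24$.
\end{IEEEproof}

This codeword is equivalent to the one in \cite{ros14}. Replacing each entry $e$ in row $r$, $0 \leq r \leq 6$, of the weight-$24$ template by $4e-3r+6$ gives exactly the columns of $\mathcal{L}_{\{1,2,3\}}(1,1)$.

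\section{Conclusion and Future Work} \label{sec:conclu}

The bounds $d(q,6) \leq 20$ and $d(q,7) \leq 24$ both follow from the list (\ref{eq:list}). It satisfies the checks of six block rows for every ratio $u:v$. One choice of the ratio removes four columns, and another adds a seventh block row. As the support of a codeword is a stopping set, the same bounds hold for the stopping distance.

Our argument gives no lower bounds, so it does not decide whether the two values are exact for large $q$, as the experiments in \cite{ros14} suggest. It would also be interesting to know whether a larger determinant of the same kind yields codewords of low weight for $m \geq 8$.

\end{document}
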